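\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof for nonlocal double phase problems]{A short proof of H\"older regularity for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Byun, Ok and Song that locally bounded weak solutions to nonlocal double phase equations are H\"older continuous when $tq\le sp+\alpha$. The growth lemma follows from one family of test functions on a fixed ball and Chebyshev's inequality. It needs no logarithmic estimate, no Caccioppoli inequality with cut-off functions, and no Sobolev or Poincar\'e inequality. We also include a short proof of their local boundedness theorem.
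\end{abstract}
\maketitle

\section{Introduction}

This note concerns weak solutions, in a bounded domain $\Omega\subset\R^n$ with $n\ge2$, of the equation
\begin{equation}\label{eq}
\mathrm{P.V.}\int_{\R^n}F\big(x,y,u(x)-u(y)\big)\,dy=0,
\end{equation}
where
\[
F(x,y,\tau)\coloneqq|\tau|^{p-2}\tau\,K_{sp}(x,y)+a(x,y)\,|\tau|^{q-2}\tau\,K_{tq}(x,y).
\]
The measurable kernels $K_{sp}$ and $K_{tq}$ have orders $sp\le tq$. The coefficient $a\ge0$ may vanish, so both the growth and the order of the equation can change from point to point.

For $a\equiv0$, H\"older continuity is due to Kassmann \cite{Kas} when $p=2$, and to Di Castro, Kuusi and Palatucci \cite{DKP} for all $p>1$. The proof in \cite{DKP} has two stages. A logarithmic estimate shows that the solution is close to its infimum only on a small set. A De Giorgi iteration, based on Caccioppoli and Sobolev inequalities on a sequence of balls, then removes this set. Cozzi \cite{Coz} showed that the first stage can also be carried out with a cross term in the Caccioppoli inequality, a term already exploited by Caffarelli, Chan and Vasseur \cite{CCV}. See \cite{APT,CDI} for other proofs, and \cite{CKW,Sch} for equations with Orlicz growth.

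The local counterpart of \eqref{eq} is $\operatorname{div}(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=0$. Its bounded solutions are H\"older continuous if $a\in C^{0,\alpha}$ and $q\le p+\alpha$; see \cite{BCM,CM}. The nonlocal equation was introduced by De Filippis and Palatucci \cite{DP} in a range where the second phase has lower order. Byun, Ok and Song \cite{BOS} treated the case $s\le t$ under the condition $tq\le sp+\alpha$, by means of a double phase version of the logarithmic estimate. Fang and Zhang \cite{FZ} later obtained expansion of positivity and weak Harnack inequalities without that estimate, starting from a Caccioppoli inequality with Cozzi's cross term. Their argument still passes through a separate measure shrinking lemma and an iteration.

Here the two stages are replaced by a single computation. We take a Lipschitz bump of small height $\kappa$ and test the equation with the amount $w$ by which it exceeds the solution. Let $A=\{w>0\}$. At half of the points $x\in A$, the product of $w(x)$ and the upward pull exerted on $x$ from outside $A$ is at most $c\kappa^p$. The pull of the set where the solution is large then gives $w(x)\le c\kappa^p$, and the pull of the points near $x$ gives $w(x)\le c|A|^{sp/(nq)}$. Lowering the bump by the smaller of these two amounts therefore halves $|A|$. After infinitely many halvings the bump lies below the solution, and it has been lowered by only $o(\kappa)$. Since any positive power of $|A|$ will do, the crudest lower bound for $F$ suffices, and the two phases never have to be distinguished.

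Several ingredients are borrowed. Truncation against a Lipschitz barrier and the use of the cross term come from \cite{CCV,Coz}; barriers are also used in a variational setting in the recent paper \cite{Pra}. Comparison with a small bump, and the treatment of the tails in Section~\ref{sec.osc}, follow Silvestre \cite{Sil}. The lower bound for the pull of nearby points is the observation of Savin and Valdinoci recorded in \cite[Lemma 6.1]{DPV}. Iteration over levels in a fixed domain goes back to Stampacchia \cite{Sta}. What we have not found in the literature is the halving estimate \eqref{halving} and the resulting proof of the growth lemma. Our proof of local boundedness is the usual De Giorgi argument, shortened by iterating the $L^q$ norm alone.

\subsection{Assumptions and main results}
Throughout,
\begin{equation}\label{powers}
1<p\le q<\infty,\qquad 0<s\le t<1.
\end{equation}
The functions $K_{sp},K_{tq},a$ on $\R^n\times\R^n$ are measurable and symmetric, and for some $\Lambda>1$,
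\begin{equation}\label{kernels}
\Lambda^{-1}\le|x-y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad
\Lambda^{-1}\le|x-y|^{n+tq}K_{tq}(x,y)\le\Lambda,\qquad
0\le a\le\|a\|_{L^\infty}<\infty.
\end{equation}
The spaces $\mathcal A(\Omega)$ and $L^{q-1}_{sp}(\R^n)$ are those of \cite{BOS} and are recalled in Section~\ref{sec.prelim}. A \emph{test function} is a function $\varphi\in\mathcal A(\Omega)$ that vanishes a.e.\ outside $\Omega$. A \emph{weak solution} to \eqref{eq} in $\Omega$ is a function $u\in\mathcal A(\Omega)$ such that
\begin{equation}\label{weak}
\int_{\R^n}\int_{\R^n}F\big(x,y,u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)\,dx\,dy=0
\end{equation}
for all test functions $\varphi$. The integral converges absolutely by Young's inequality.

The next two statements contain Theorems 1.1 and 1.2 of \cite{BOS}.

\begin{theorem}\label{thm.bdd}
Assume \eqref{powers} and \eqref{kernels}. If $sp<n$, assume also that $q\le np/(n-sp)$. Then every weak solution $u\in\mathcal A(\Omega)\cap L^{q-1}_{sp}(\R^n)$ to \eqref{eq} belongs to $L^\infty_\loc(\Omega)$.
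\end{theorem}

\begin{theorem}\label{thm.hol}
Assume \eqref{powers} and \eqref{kernels}. Suppose that, for some $\alpha>0$ and all $x_1,y_1,x_2,y_2\in\R^n$,
\begin{equation}\label{holder}
|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\alpha\big(|x_1-x_2|+|y_1-y_2|\big)^\alpha,
\qquad\text{and}\qquad tq\le sp+\alpha.
\end{equation}
Let $u\in\mathcal A(\Omega)\cap L^{q-1}_{sp}(\R^n)$ be a weak solution to \eqref{eq} that is locally bounded in $\Omega$, and let $\Omega'\Subset\Omega$ be open. Then $u\in C^{0,\gamma}_\loc(\Omega')$, where $\gamma\in(0,1)$ depends only on $n,s,t,p,q,\Lambda$ and an upper bound for
\[
\max\big\{\|a\|_{L^\infty},[a]_\alpha\big\}\,\|u\|_{L^\infty(\Omega')}^{q-p}.
\]
\end{theorem}

\begin{remark}
If $p<q$, the exponent can be made to depend on $n,s,t,p,q,\Lambda$ alone. Indeed, once $u$ is known to be continuous, we may apply Theorem~\ref{thm.hol} to $u-u(x_0)$ in a ball around $x_0$ so small that the last quantity is at most $1$. On the other hand, the method relies on long-range interactions, and our constants are not uniform as $s,t\to1$.
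\end{remark}

Section~\ref{sec.prelim} fixes the notation. Theorem~\ref{thm.bdd} is proved in Section~\ref{sec.bdd}. Theorem~\ref{thm.hol} is proved in Section~\ref{sec.hol}, which does not use Section~\ref{sec.bdd}. The only regularity result we quote is the fractional Sobolev embedding, and it is needed only for Theorem~\ref{thm.bdd}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
We write $B_r=B_r(0)$ and $v_\pm=\max\{\pm v,0\}$. The letter $c$ stands for a constant that may change between occurrences. Pointwise statements about measurable functions are meant almost everywhere. Put
\[
H(x,y,\tau)\coloneqq\frac{\tau^p}{|x-y|^{n+sp}}+a(x,y)\frac{\tau^q}{|x-y|^{n+tq}},\qquad\tau\ge0.
\]
A measurable function $v:\R^n\to\R$ belongs to $\mathcal A(\Omega)$ if $v|_\Omega\in L^p(\Omega)$ and $H(x,y,|v(x)-v(y)|)$ is integrable over the set of pairs $(x,y)$ with $x\in\Omega$ or $y\in\Omega$. It belongs to $L^{q-1}_{sp}(\R^n)$ if
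\[
\int_{\R^n}\frac{|v(y)|^{q-1}}{(1+|y|)^{n+sp}}\,dy<\infty.
\]
In particular, the restriction to $\Omega$ of a function in $\mathcal A(\Omega)$ lies in $W^{s,p}(\Omega)$.

\subsection{Test functions and scaling}
Let $\eta:\R^n\to[0,1]$ be $D$-Lipschitz, with $D\ge1$. Since $|\eta(x)-\eta(y)|\le D\min\{1,|x-y|\}$, we have
\begin{equation}\label{cutoff}
\int_{\R^n}H\big(x,y,\lambda|\eta(x)-\eta(y)|\big)\,dy\le cD^q(\lambda^p+\lambda^q)
\qquad\text{for }x\in\R^n,\ \lambda\ge0,
\end{equation}
with $c=c(n,s,t,p,q,\|a\|_{L^\infty})$. Suppose now that $\{\eta>0\}\subset\Omega$, that $u\in\mathcal A(\Omega)$, and that $g\ge0$ is $q$-integrable on $\{\eta>0\}$. By \eqref{cutoff}, a function $\varphi\in L^p(\R^n)$ vanishing outside $\Omega$ is a test function as soon as
\begin{equation}\label{admissible}
|\varphi(x)-\varphi(y)|\le|u(x)-u(y)|+\min\{g(x),g(y)\}\,|\eta(x)-\eta(y)|
\qquad\text{for }x,y\in\R^n.
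\end{equation}

Next, set
\[
\beta\coloneqq tq-sp\ge0.
\]
Let $u$ be a weak solution in $\Omega$, and let $x_0\in\R^n$, $\mu\in\R$ and $r,\omega>0$. A change of variables in \eqref{weak} shows that $\pm(u(x_0+r\,\cdot)-\mu)/\omega$ is a weak solution, in every open subset of $(\Omega-x_0)/r$, of an equation of the same form. The new kernels satisfy \eqref{kernels} with the same $\Lambda$, and the new coefficient is
\begin{equation}\label{scaling}
\tilde a(x,y)=\omega^{q-p}r^{-\beta}a(x_0+rx,x_0+ry).
\end{equation}

\section{Caccioppoli estimate and local boundedness}\label{sec.bdd}

Let $u$ be as in Theorem~\ref{thm.bdd}. By scaling, and since $-u$ is also a solution, it suffices to assume $B_2\Subset\Omega$ and to bound $u$ from above in $B_1$. In this section $c$ depends only on $n,s,t,p,q,\Lambda,\|a\|_{L^\infty}$ and $\int_{\R^n}|u|^{q-1}(1+|y|)^{-n-sp}\,dy$.

Let $m=np/(n-sp)$ if $sp<n$, and $m=q+1$ otherwise. Then $m>p$ and $m\ge q$. The fractional Sobolev embedding \cite[Theorem 6.7 and Proposition 2.1]{DPV} states that
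\begin{equation}\label{sobolev}
\|v\|_{L^m(B_\rho)}\le c\|v\|_{W^{s,p}(B_\rho)}\qquad\text{for }v\in W^{s,p}(B_\rho),\ 1\le\rho\le2.
\end{equation}
In particular, $u\in L^q(B_2)$.

\begin{lemma}\label{lem.cacc}
Let $1\le\rho\le2$, $D\ge1$ and $k\ge0$. Let $\eta:\R^n\to[0,1]$ be $D$-Lipschitz and vanish outside $B_{\rho-1/D}$. Then $w\coloneqq(u-k)_+$ and $\varphi\coloneqq\eta^qw$ satisfy
\[
\|\varphi\|_{W^{s,p}(B_\rho)}^p\le cD^{n+q}\int_{B_\rho\cap\{u>k\}}(1+w^q)\,dx.
\]
\end{lemma}

\begin{proof}
Let $\ell\in\{p,q\}$ and $u(x)\ge u(y)$. Write $\delta=w(x)-w(y)$ and $e=qw(x)|\eta(x)-\eta(y)|$. From the identity $\varphi(x)-\varphi(y)=\eta^q(y)\delta+w(x)(\eta^q(x)-\eta^q(y))$ and the convexity of $\tau\mapsto\tau^q$, we get
\[
\varphi(x)-\varphi(y)\ge\eta^q(y)\delta-\eta^{q-1}(y)e,\qquad|\varphi(x)-\varphi(y)|\le\eta^q(y)\delta+e.
\]
Moreover, either $u(x)-u(y)=\delta$, or else $u(x)-u(y)\ge\delta$ and $\varphi(y)=0$. Young's inequality and $q-1\ge q(\ell-1)/\ell$ therefore give
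\begin{equation}\label{pointwise}
\begin{aligned}
(u(x)-u(y))^{\ell-1}(\varphi(x)-\varphi(y))&\ge\delta^{\ell-1}(\varphi(x)-\varphi(y))\\
&\ge\tfrac12\eta^q(y)\delta^\ell-ce^\ell\ge c^{-1}|\varphi(x)-\varphi(y)|^\ell-ce^\ell.
\end{aligned}
\end{equation}

The function $\varphi$ satisfies \eqref{admissible} with $g=qw$, so it can be used in \eqref{weak}. We apply \eqref{pointwise} and \eqref{cutoff} on $B_\rho\times B_\rho$. On the remaining pairs we use that $u(x)>0$ wherever $\varphi(x)>0$. This yields
\[
\int_{B_\rho}\int_{B_\rho}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
\le cD^q\int_{B_\rho}(w^p+w^q)\,dx+c\int_{B_\rho}\varphi(x)\int_{\R^n\setminus B_\rho}F(x,y,|u(y)|)\,dy\,dx.
\]
If $\varphi(x)>0$ and $|y|\ge\rho$, then $1+|y|\le3+|x-y|\le4D|x-y|$. Hence the last inner integral is at most $cD^{n+q}$. We conclude using $\varphi\le w$ and $w+w^p\le2(1+w^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.bdd}]
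For $M\ge0$ and $i\ge0$, set
\[
B^i=B_{1+2^{-i}},\qquad k_i=M+1-2^{-i},\qquad Y_i=\int_{B^i}(u-k_i)_+^q\,dx.
\]
Apply Lemma~\ref{lem.cacc} on $B^i$ with $k=k_{i+1}$, $D=2^{i+2}$ and $\eta=1$ on $B^{i+1}$. On $S=B^i\cap\{u>k_{i+1}\}$ we have $1\le2^{i+1}(u-k_i)$, and hence
\[
|S|+\|\varphi\|_{W^{s,p}(B^i)}^p\le c\,2^{i(n+2q)}Y_i.
\]
By H\"older's inequality and \eqref{sobolev},
\[
Y_{i+1}\le\int_S\varphi^q\,dx\le|S|^{1-q/m}\|\varphi\|_{L^m(B^i)}^q\le c\,b^iY_i^{1+\theta},
\qquad\theta=\frac qp-\frac qm>0,\quad b=2^{(n+2q)(1+\theta)}.
\]
The constant $c$ does not depend on $M$, and $Y_0\to0$ as $M\to\infty$. Choose $M$ so that $cY_0^\theta\le b^{-1/\theta}$. Then $Y_i\le b^{-i/\theta}Y_0$ by induction, and so $u\le M+1$ in $B_1$.
\end{proof}

\section{H\"older continuity}\label{sec.hol}

For a nonnegative function $v$, define the tail
\[
T(v)\coloneqq\int_{\R^n\setminus B_3}\frac{v^{p-1}(y)+v^{q-1}(y)}{|y|^{n+sp}}\,dy.
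\]

\subsection{Growth lemma}
The constant in the following lemma does not depend on $\|a\|_{L^\infty}$. This matters because the rescaled coefficients \eqref{scaling} need not be uniformly bounded.

\begin{lemma}\label{lem.growth}
Assume \eqref{powers}, \eqref{kernels} and
\begin{equation}\label{a.origin}
|a(x,y)-a(0,0)|\le N(|x|+|y|)^\beta\qquad\text{for }x,y\in\R^n.
\end{equation}
There is $\kappa=\kappa(n,s,t,p,q,\Lambda,N)\in(0,\frac14]$ with the following property. If $v$ is a weak solution to \eqref{eq} in $B_3$ and
\[
v\ge0\ \text{ in }B_3,\qquad\big|B_3\cap\{v\ge\tfrac12\}\big|\ge\tfrac12|B_3|,\qquad T(v_-)\le\kappa^{p-1},
\]
then $v\ge\kappa/4$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
The number $\kappa\in(0,\frac14]$ will be fixed at the end. All other constants depend only on $n,s,t,p,q,\Lambda,N$. We divide the equation by $1+a(0,0)$ and write $f=F/(1+a(0,0))$.

Let $x\in B_1$ and $\tau\ge0$. If $y\in B_3$, then $|x-y|\le4$, and \eqref{a.origin} shows that $1+a(x,y)$ and $1+a(0,0)$ agree up to a factor $1+4^\beta N$. If $|y|\ge3$, then $|x-y|\ge\frac23|y|$ and $a(x,y)\le c(1+a(0,0))|y|^\beta$. Therefore
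\begin{align}
f(x,y,\tau)&\ge c^{-1}\tau^{q-1}|x-y|^{-n-sp}&&\text{if }y\in B_3\text{ and }\tau\le1,\label{f.low}\\
f(x,y,\tau)&\le c\,\tau^{p-1}|x-y|^{-n-sp}+c\,\tau^{q-1}|x-y|^{-n-tq}&&\text{if }y\in B_3,\label{f.near}\\
f(x,y,\tau)&\le c\,(\tau^{p-1}+\tau^{q-1})|y|^{-n-sp}&&\text{if }|y|\ge3.\label{f.far}
\end{align}

\smallskip
\textit{Step 1: Testing the equation.}
Let $\phi(x)=(1-|x|)_+$ and, for $h\ge0$,
\[
A_h\coloneqq\{x\in B_3:\kappa\phi(x)-h>v(x)\}.
\]
Fix $h$ with $|A_h|>0$ and write $A=A_h$. Define $w=\kappa\phi-h-v$ in $A$, and $w=0$ elsewhere. Since $v\ge0$ in $B_3$, we have
\[
A\subset B_1,\qquad 0\le w\le\kappa\phi,\qquad v<\kappa\ \text{ in }A.
\]
The function $w$ satisfies $|w(x)-w(y)|\le|v(x)-v(y)|+\kappa|\phi(x)-\phi(y)|$. This is clear if $x,y\in B_3$, and follows from $0\le w\le\kappa\phi$ otherwise. By \eqref{admissible}, $w$ is a test function. Furthermore, $w\ge\kappa\phi-h-v$ in $B_3$ with equality in $A$, so
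\begin{equation}\label{key}
\big(w(x)-w(y)\big)+\big(v(x)-v(y)\big)\le\kappa|x-y|\qquad\text{for }x\in A,\ y\in B_3.
\end{equation}

By \eqref{weak} and symmetry, the function
\[
J(x,y)\coloneqq f\big(x,y,v(x)-v(y)\big)\big(w(x)-w(y)\big)_+
\]
has integral zero over $\R^n\times\R^n$. Thus $J_+$ and $J_-$ have the same integral. Suppose that $J(x,y)>0$. Then $x\in A$, and both $w(x)-w(y)$ and $v(x)-v(y)$ are positive. If $y\in B_3$, each of them is at most $\kappa|x-y|$ by \eqref{key}, and \eqref{f.near} gives
\[
J(x,y)\le c\kappa^p\big(|x-y|^{(1-s)p-n}+|x-y|^{(1-t)q-n}\big).
\]
If $|y|\ge3$, they are at most $\kappa$ and $\kappa+v_-(y)$, respectively, and \eqref{f.far} gives
\[
J(x,y)\le c\kappa\big(\kappa^{p-1}+v_-^{p-1}(y)+v_-^{q-1}(y)\big)|y|^{-n-sp}.
\]
Since $T(v_-)\le\kappa^{p-1}$, the integral of $J_+$ is at most $c\kappa^p|A|$. In the integral of $J_-$ we keep only the pairs with $x\in A$ and $y\in B_3\setminus A$. We obtain
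\begin{equation}\label{mean}
\int_Aw(x)P(x)\,dx\le c_0\kappa^p|A|,\qquad\text{where}\quad
P(x)\coloneqq\int_{B_3\setminus A}f\big(x,y,(v(y)-v(x))_+\big)\,dy.
\end{equation}

\smallskip
\textit{Step 2: Halving the measure.}
By \eqref{mean} and Chebyshev's inequality,
\begin{equation}\label{good}
w(x)P(x)\le2c_0\kappa^p
\end{equation}
on a subset of $A$ of measure at least $|A|/2$. Fix a point $x$ of this subset. We bound $P(x)$ from below in two ways.

First, the set $B_3\cap\{v\ge\frac12\}$ does not meet $A$, and $v(y)-v(x)\ge\frac14$ for $y$ in this set. Hence $P(x)\ge c^{-1}$ by \eqref{f.low} and the monotonicity of $f$ in $\tau$. Now \eqref{good} gives
\begin{equation}\label{first}
w(x)\le c\kappa^p.
\end{equation}

Second, define $\rho$ by $|B_\rho|=2|A|$. Then $\rho\le2$, so $B_\rho(x)\subset B_3$, and at least half of $B_\rho(x)$ lies outside $A$. If $w(x)>2\rho$, then \eqref{key} shows that $v(y)-v(x)\ge w(x)-\rho\ge w(x)/2$ for $y\in B_\rho(x)\setminus A$. In this case $P(x)\ge c^{-1}w(x)^{q-1}\rho^{-sp}$ by \eqref{f.low}, and \eqref{good} gives $w(x)^q\le c\rho^{sp}$. Since $sp<q$ and $\rho\le2$, whether or not $w(x)>2\rho$ we have
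\begin{equation}\label{second}
w(x)\le c\rho^{sp/q}\le c|A|^{sp/(nq)}.
\end{equation}

The geometric mean of \eqref{first} and \eqref{second}, with weights $\frac{p+1}{2p}$ and $\frac{p-1}{2p}$, is
\[
w(x)\le c_1\kappa^{(p+1)/2}|A|^\varepsilon,\qquad\varepsilon\coloneqq\frac{s(p-1)}{2nq}.
\]
As $\{w>\delta\}=A_{h+\delta}$ for $\delta\ge0$, we have proved that
\begin{equation}\label{halving}
|A_{h'}|\le\tfrac12|A_h|\qquad\text{for}\quad h'=h+c_1\kappa^{(p+1)/2}|A_h|^\varepsilon.
\end{equation}
This is also true, trivially, when $|A_h|=0$.

\smallskip
\textit{Step 3: Conclusion.}
Starting from $h_0=0$, let $h_{i+1}=h_i+c_1\kappa^{(p+1)/2}|A_{h_i}|^\varepsilon$. By \eqref{halving}, $|A_{h_i}|\le2^{-i}|B_1|$ for all $i$. Since $(p+1)/2>1$, we can fix $\kappa$ so small that
\[
\sup_ih_i\le\frac{c_1|B_1|^\varepsilon}{1-2^{-\varepsilon}}\,\kappa^{(p+1)/2}\le\frac\kappa4.
\]
Then $A_{\kappa/4}\subset A_{h_i}$ for every $i$, so $|A_{\kappa/4}|=0$. In other words $v\ge\kappa\phi-\kappa/4$ in $B_3$, and $\phi\ge\frac12$ in $B_{1/2}$.
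\end{proof}

\subsection{Proof of Theorem \ref{thm.hol}}\label{sec.osc}
We may assume that $u$ does not vanish identically in $\Omega'$. Dividing $u$ by $2\|u\|_{L^\infty(\Omega')}$, we arrange that $|u|\le\frac12$ in $\Omega'$. By \eqref{scaling}, the new coefficient satisfies $\max\{\|a\|_{L^\infty},[a]_\alpha\}\le N$, where $N$ is $2^{q-p}$ times the upper bound in the statement. Since $0\le\beta\le\alpha$, we have $\min\{1,d^\alpha\}\le d^\beta$ for $d>0$. Thus \eqref{holder} and the boundedness of $a$ give
\[
|a(x,y)-a(x_0,x_0)|\le N(|x-x_0|+|y-x_0|)^\beta\qquad\text{for }x,y,x_0\in\R^n.
\]
Consequently, every rescaled coefficient \eqref{scaling} with $\omega\le1$ satisfies \eqref{a.origin} with this same $N$.

Let $\kappa$ be given by Lemma~\ref{lem.growth}, and put $\psi_\gamma(y)=(2|y|)^\gamma-1$. By dominated convergence, $T(\psi_\gamma)\to0$ as $\gamma\to0$. We can therefore fix $\gamma\in(0,1)$, depending only on $n,s,t,p,q,\Lambda,N$, such that
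\begin{equation}\label{gamma}
\gamma(q-1)<sp,\qquad 6^{-\gamma}\ge1-\kappa/4,\qquad T(\psi_\gamma)\le2^{-q}\kappa^{p-1}.
\end{equation}
Let $E\subset\Omega'$ be compact, and let $g=|u|\chi_{\R^n\setminus\Omega'}$. Since $u\in L^{q-1}_{sp}(\R^n)$, there is $r>0$ such that, for all $x_0\in E$,
\begin{equation}\label{radius}
B_{3r}(x_0)\subset\Omega',\qquad
r^{sp}\int_{\R^n}\frac{g^{p-1}(z)+g^{q-1}(z)}{|z-x_0|^{n+sp}}\,dz\le2^{-q}\kappa^{p-1}.
\end{equation}

Fix $x_0\in E$, and set $r_j=6^{-j}r$ and $\omega_j=6^{-\gamma j}$. We construct closed intervals $[-\frac12,\frac12]=I_0\supset I_1\supset\cdots$ such that
\begin{equation}\label{intervals}
|I_j|=\omega_j\qquad\text{and}\qquad u\in I_j\ \text{ in }B_{3r_j}(x_0).
\end{equation}
Suppose that $I_0,\dots,I_j$ have been found, with $I_j=[\mu,\mu+\omega_j]$. The two functions
\[
y\mapsto\frac{u(x_0+r_jy)-\mu}{\omega_j},\qquad y\mapsto\frac{\mu+\omega_j-u(x_0+r_jy)}{\omega_j}
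\]
are nonnegative in $B_3$ and have sum $1$. One of them, call it $v$, is therefore at least $\frac12$ on at least half of $B_3$.

To estimate the tail of $v_-$, let $|y|\ge3$ and $z=x_0+r_jy$, so that $v_-(y)\le\dist(u(z),I_j)/\omega_j$. Choose $i\ge1$ with $3\cdot6^{i-1}\le|y|<3\cdot6^i$. If $i\le j$, then $u(z)\in I_{j-i}$, and so $\dist(u(z),I_j)\le\omega_{j-i}-\omega_j$. If $i>j$, then $\dist(u(z),I_0)\le g(z)$, and so $\dist(u(z),I_j)\le\omega_0-\omega_j+g(z)$. In both cases,
\[
v_-(y)\le6^{\gamma i}-1+g(z)/\omega_j\le\psi_\gamma(y)+g(x_0+r_jy)/\omega_j.
\]
The first condition in \eqref{gamma} gives $r_j^{sp}\omega_j^{1-p}\le r_j^{sp}\omega_j^{1-q}\le r^{sp}$. After a change of variables, \eqref{radius} thus shows that the tail of the last term is at most $2^{-q}\kappa^{p-1}$. Hence
\[
T(v_-)\le2^{q-1}\big(2^{-q}\kappa^{p-1}+2^{-q}\kappa^{p-1}\big)=\kappa^{p-1}.
\]
Lemma~\ref{lem.growth} now yields $v\ge\kappa/4$ in $B_{1/2}$. This means that, in $B_{r_j/2}(x_0)=B_{3r_{j+1}}(x_0)$, the values of $u$ lie in a subinterval of $I_j$ of length $(1-\kappa/4)\omega_j\le\omega_{j+1}$. Enlarging this subinterval inside $I_j$ gives $I_{j+1}$.

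Finally, let $x_0\in E$ and $x\in B_{3r}(x_0)$ be distinct Lebesgue points of $u$, and choose $j$ with $3r_{j+1}\le|x-x_0|<3r_j$. By \eqref{intervals},
\[
|u(x)-u(x_0)|\le\omega_j\le\big(2|x-x_0|/r\big)^\gamma.
\]
Since $E$ was arbitrary, $u$ has a representative in $C^{0,\gamma}_\loc(\Omega')$. \qed

\end{document}
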